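\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\smallskip\noindent{\it #1 step. #2}\par\smallskip}

\begin{document}

\title[Logarithmic subharmonicity of harmonic spans]
{Logarithmic subharmonicity of harmonic spans on Stein families of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The harmonic span $s$ of a Riemann surface with two marked points is the difference of its $L_1$- and $L_0$-constants. Hamano, Maitani and Yamaguchi proved that $s(t)$ is subharmonic under a smooth pseudoconvex variation of planar surfaces. We prove that $\log s(t)$ is subharmonic for every Stein family of planar surfaces whose cycles persist. No boundary regularity is needed, and the fibers may be infinitely connected. The logarithm is optimal, and neither planarity nor the condition on cycles can be dropped. If $\log s(t)$ is harmonic, the family is simultaneously uniformizable, and for finitely connected fibers it is locally trivial up to punctures. These results come from a theorem on differentials with vanishing periods which holds for all Stein families. As an application, $-\mu(\tanh d(t))$ is subharmonic, where $d(t)$ is the Poincar\'e distance between two holomorphic sections and $\mu$ is the Gr\"otzsch modulus. Every negative subharmonic function arises in this way.
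\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a bordered Riemann surface with contours $C_1,\dots,C_\nu$, and let $a\neq b$ be points of $R$ with local coordinates $z$ and $z'$ centered at them. The $L_1$- and $L_0$-principal functions $p$ and $q$ are harmonic on $R\setminus\{a,b\}$ and have the form $-\log|z|+o(1)$ at $a$. At $b$,
\[
p=\log|z'|+\alpha+o(1),\qquad q=\log|z'|+\beta+o(1).
\]
On each $C_j$, the function $p$ is constant and has flux zero, and $q$ has normal derivative zero. The number $s=\alpha-\beta$ is the \emph{harmonic span} of $(R,a,b)$. For an arbitrary open planar surface it is defined as the decreasing limit along an exhaustion (see \cite{AS}, \cite{HMY}).

Now let $\pi:\RR\to\Delta$ be a surjective holomorphic submersion from a two-dimensional Stein manifold to an open Riemann surface. We call it a \emph{Stein variation} and write $R(t)=\pi^{-1}(t)$. Suppose that the fibers are connected and planar. Let $a,b$ be disjoint holomorphic sections, and let $s(t)$ be the harmonic span of $(R(t),a(t),b(t))$. Building on \cite{H1}, Hamano, Maitani and Yamaguchi \cite{HMY} showed that $s(t)$ is subharmonic if the boundaries of the fibers are $C^\omega$ and move $C^\omega$ smoothly, and that such a variation is trivial if $s(t)$ is harmonic. They extended the subharmonicity to Stein variations having an exhaustion whose singular fibers are all of one special type. That extension rests on Hamano's paper \cite{H2}, which also has counterexamples for the other type. Logarithmic subharmonicity is known in the smooth case for the Schiffer span and for the metric induced by the spans \cite{H2}, \cite{H4}. The Schiffer span was applied in \cite{H3} to the simultaneous uniformization of fibers of class $O_{AD}$, and a span for genus one was treated in \cite{HSY}.

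Our hypothesis involves neither a boundary nor an exhaustion:
\begin{enumerate}
\item[(P)] Each point of $\Delta$ lies in a disk $B$ over which there are at most countably many closed curves $\gamma_j(t)\subset R(t)$, each moving continuously with $t\in B$, with the following property. For every $t\in B$, a square integrable holomorphic differential on $R(t)$ whose periods on all $\gamma_j(t)$ vanish is exact.
\end{enumerate}
It holds for all topologically locally trivial variations, whatever the connectivity of the fibers (see Remark \ref{rem:P}). Our main result is Theorem \ref{thm:main}:

\emph{Under {\rm (P)}, $\log s(t)$ is subharmonic. If it is harmonic, or if $s\equiv0$, then $\RR$ is a domain in $\Delta\times\PP$. If it is harmonic, $\Delta$ is simply connected and the fibers are finitely connected, then $\RR$ is a product up to punctures.}

Here and below the constant $-\infty$ counts as subharmonic. The first assertion cannot be improved: \emph{a continuous function $\Phi$ makes $\Phi(s(t))$ subharmonic for all smooth variations if and only if $\Phi(e^x)$ is nondecreasing and convex} (Theorem \ref{thm:opt}). Without (P), or in any positive genus, even $s(t)$ need not be subharmonic (Examples \ref{ex:P} and \ref{ex:genus}). What remains true for every Stein variation, in any genus, is the logarithmic subharmonicity of spans defined by period conditions on cycles with zero intersection numbers (Theorem \ref{thm:periods}).

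For simply connected fibers, \cite{HMY} deduces that $\log\cosh d(t)$ is subharmonic, where $d(t)$ is the Poincar\'e distance between $a(t)$ and $b(t)$. It also reports Brunella's stronger statement that $\log d(t)$ is subharmonic. We find the exact condition (Theorem \ref{thm:dist}): \emph{a function $d(t)$ on a disk occurs in this way if and only if $-\mu(\tanh d(t))$ is subharmonic}, $\mu$ being the Gr\"otzsch modulus. The subharmonicity holds for arbitrary fibers once a homotopy class of paths is fixed.

The computation in \S2 follows those of \cite{MY} and \cite{HMY}. For smooth variations, the passage from $s$ to $\log s$ amounts to Schwarz's inequality in the formula of \cite{HMY}. The new point is to impose only finitely many period conditions at a time. The resulting span stays subharmonic through \emph{all} singular fibers of an exhaustion. To see this we use the positivity theorem of Maitani--Yamaguchi \cite{MY} and Berndtsson \cite{B}, derived from optimal $L^2$ extension as in Guan--Zhou \cite{GZ}. The scheme of exhausting a Stein variation and crossing its singular fibers is Yamaguchi's \cite{Y}. Deng, Huang and Liu \cite{DHL} recently used periods to sharpen the convexity of Bergman kernels along Green sublevels of a plane domain. The part of Theorem \ref{thm:periods} concerning closed curves is an analogue of Miyachi's theorem on reciprocals of extremal lengths on Teichm\"uller space \cite{M}.

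We do not know whether the product structure persists for infinitely connected fibers. Nor do we determine the best $\Phi$ for a fixed connectivity $\nu\ge2$.

\section{Variation formulas for spans with period conditions}

Let $D$ be a relatively compact open subset, not necessarily connected, of an open Riemann surface $S$. Let $A(D)$ be the Hilbert space of holomorphic differentials on $D$ with
\[
(\omega,\omega')=\frac{i}{2\pi}\iint_D\omega\wedge\ol{\omega'} .
\]
Let $c$ be a piecewise smooth curve in $D$, either closed or joining two points $a\ne b$. Let $\gamma_1,\dots,\gamma_m$ $(m\ge0)$ be piecewise smooth closed curves in $D$ avoiding $a,b$. We assume:
\begin{enumerate}
\item[{\bf 1.}] the intersection numbers $\gamma_j\cdot\gamma_k$ vanish, and so do the $c\cdot\gamma_j$ if $c$ is closed;
\item[{\bf 2.}] the functionals $\int_c,\int_{\gamma_1},\dots,\int_{\gamma_m}$ are linearly independent on $A(D)$.
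\end{enumerate}
Let $E(D)$ be the space of $\omega\in A(D)$ with zero periods on all $\gamma_j$. Let $\kappa\in E(D)$ satisfy $\int_c\omega=(\omega,\kappa)$ for $\omega\in E(D)$. The \emph{span} of these data is
\[
\sigma=\|\kappa\|^2=\int_c\kappa=\sup\Bigl\{\Bigl|\int_c\omega\Bigr|^2:\ \omega\in E(D),\ \|\omega\|\le1\Bigr\}>0 .
\]

Let $g(z,w)$ be the Green function of $D$, with pole $-\log|z-w|$ and with value $0$ for points in different components. For a curve $\gamma$ put
\[
v_\gamma(z)=-2\int_\gamma\frac{\partial g}{\partial w}(z,w)\,dw .
\]
Locally $v_\gamma$ differs from a Cauchy integral $\int dw/(w-z)$ by a harmonic function. So it is harmonic off $\gamma$ and jumps by $2\pi i$ across $\gamma$. It has boundary values zero in the sense of $W^{1,2}_0$. Off $\gamma$ we have $dv_\gamma=\theta_\gamma+\ol{\kappa_\gamma}$. Here $\kappa_\gamma$ is holomorphic on $D$. So is $\theta_\gamma$, except for simple poles with residues $-1$ and $1$ at the initial and terminal points if $\gamma$ is not closed. The Bergman kernel is $-\frac2\pi g_{z\bar w}$ by Schiffer's formula, so $\int_\gamma\omega=(\omega,\kappa_\gamma)$ for all $\omega\in A(D)$.

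Hence $\kappa=\kappa_c+\sum\bar\lambda_j\kappa_{\gamma_j}$, where the $\lambda_j$ minimize the norm of the right side. The $\lambda_j$ and $\sigma$ are smooth functions of the positive definite Gram matrix $G$ of $\kappa_c,\kappa_{\gamma_1},\dots,\kappa_{\gamma_m}$. Moreover $\sigma$ is a nondecreasing function of the Hermitian form $G$. We put
\[
v=v_c+\sum\lambda_jv_{\gamma_j},\qquad \theta=\theta_c+\sum\lambda_j\theta_{\gamma_j},\qquad\text{so that}\quad dv=\theta+\bar\kappa .
\]
The differentials $\theta$ and $\kappa$ do not change under homotopies of the curves in $D$ which fix the end points of $c$. The integral of $dv$ over a closed curve is minus the sum of the jumps met along it. By condition {\bf 1},
\begin{equation}\label{eq:per}
\int_{\gamma_j}\theta=\pm2\pi i\,(c\cdot\gamma_j),\qquad\text{and}\qquad \int_c\theta=-\sigma\quad\text{if $c$ is closed.}
\end{equation}

Now let $D(t)=\{z\in S:\psi(t,z)<0\}$ for $t$ in a disk, all contained in a fixed compact set. Here $\psi$ is $C^\infty$ and $\psi_z\ne0$ on $\partial D(t)$. The curves are fixed and satisfy {\bf 1} and {\bf 2} in each $D(t)$. Then $v$ is smooth in $(t,z)$ up to the boundary, away from the curves. Subscripts $t,\bar t$ denote derivatives at fixed $z$. On the boundary put
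\[
\tau=-\psi_t/\psi_z,\qquad \mathcal L=\psi_{t\bar t}+\tau\psi_{z\bar t}+\bar\tau\psi_{t\bar z}+|\tau|^2\psi_{z\bar z},\qquad k_2=\mathcal L/|\psi_z| .
\]
Thus $k_2$ is the Levi curvature.

\begin{lemma}\label{lem:var}
We have $\sigma_{\bar t}=(\kappa_{\bar t},\kappa)$ and
\[
\sigma_{t\bar t}=\frac1{2\pi}\int_{\partial D(t)}k_2\,|v_z|^2\,|dz|+\|\theta_{\bar t}\|^2+\|\kappa_{\bar t}\|^2 .
\]
If $c$ is closed, then also $\sigma_{\bar t}=-(\theta_{\bar t},\kappa)$.
\end{lemma}

\begin{proof}
The principal parts of $\theta$ and its periods on the $\gamma_j$ do not depend on $t$, by \eqref{eq:per}. Hence $\theta_{\bar t}$, $\kappa_{\bar t}$ and $\kappa_{t\bar t}$ belong to $E(D(t))$. Differentiating $\sigma=\int_c\kappa$, and $\sigma=-\int_c\theta$ for closed $c$, gives the formulas of first order. It also gives $\sigma_{t\bar t}=(\kappa_{t\bar t},\kappa)$.

The only singularities of $v_t$, $v_{\bar t}$ and $v_{t\bar t}$ are constant jumps across the $\gamma_j$. Let $f$ be a function of this kind, and let $\eta$ be a closed form with zero periods on the $\gamma_j$. Then the jumps contribute nothing to Stokes' formula:
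\begin{equation}\label{eq:stokes}
\int_{\partial D(t)}f\eta=\iint_{D(t)}df\wedge\eta .
\end{equation}
Since $d\,\ol{v_{t\bar t}}=\kappa_{t\bar t}+\ol{\theta_{t\bar t}}$, it follows that
\begin{equation}\label{eq:bdry}
\sigma_{t\bar t}=\frac i{2\pi}\int_{\partial D(t)}\ol{v_{t\bar t}}\;\bar\kappa .
\end{equation}
Near the boundary write $v=\varphi\psi$ with $\varphi$ smooth. On the boundary we have $v_{z\bar z}=0$, and therefore
\[
v_t=-\tau v_z,\qquad v_{\bar t}=-\bar\tau v_{\bar z},\qquad v_{t\bar t}+\tau v_{z\bar t}+\bar\tau v_{t\bar z}=\varphi\mathcal L .
\]
Along $\partial D(t)$ we have $\bar\kappa=v_{\bar z}\,d\bar z=\varphi\psi_{\bar z}\,d\bar z=-v_z\,dz$. Also $\theta_{\bar t}=v_{z\bar t}\,dz$ and $\kappa_{\bar t}=\ol{v_{t\bar z}}\,dz$. Hence
\[
\ol{v_{t\bar t}}\;\bar\kappa=|\varphi|^2\mathcal L\,\psi_{\bar z}\,d\bar z+v_{\bar t}\,\ol{\theta_{\bar t}}-v_t\,\kappa_{\bar t}\qquad\text{along }\partial D(t).
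\]
Insert this in \eqref{eq:bdry}. As $i\psi_{\bar z}\,d\bar z=|\psi_z|\,|dz|$, the first term gives the integral of $k_2$. We have $dv_{\bar t}=\theta_{\bar t}+\ol{\kappa_t}$ and $dv_t=\theta_t+\ol{\kappa_{\bar t}}$. So by \eqref{eq:stokes} the other two terms give $\|\theta_{\bar t}\|^2$ and $\|\kappa_{\bar t}\|^2$.
\end{proof}

\begin{corollary}\label{cor:var}
If $\psi$ is plurisubharmonic, then
\begin{equation}\label{eq:ineq}
\sigma_{t\bar t}\ge\|\theta_{\bar t}\|^2,\qquad
(\log\sigma)_{t\bar t}\ge\frac1\sigma\|\theta_{\bar t}\|^2+\sigma\bigl\|(\kappa/\sigma)_{\bar t}\bigr\|^2 .
\end{equation}
If moreover $c$ is closed, then $(-1/\sigma)_{t\bar t}\ge0$.
\end{corollary}

\begin{proof}
We have $k_2\ge0$ and $\|\kappa_{\bar t}\|^2=|\sigma_{\bar t}|^2/\sigma+\sigma^2\|(\kappa/\sigma)_{\bar t}\|^2$, which gives \eqref{eq:ineq}. For closed $c$ we also have $\|\theta_{\bar t}\|^2\ge|\sigma_{\bar t}|^2/\sigma$, so $\sigma\sigma_{t\bar t}\ge2|\sigma_t|^2$.
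\end{proof}

\section{Harmonic span and its extremal meaning}

We first compare the spans of two open sets.

\begin{lemma}\label{lem:mono}
Let $D\subset D'$ carry data as in \S2, with the same $c$. Suppose that the cycles $\gamma_j$ of $D$ and $\gamma'_k$ of $D'$ satisfy $\gamma_j\cdot\gamma_k'=0$, and that $E(D')|_D\subset E(D)$. Then
\[
\|\kappa-\kappa'\|_D^2\le\sigma-\sigma',\qquad\|\theta-\theta'\|_D^2\le\sigma-\sigma' .
\]
\end{lemma}

\begin{proof}
Extend $v,\theta,\kappa$ by zero to $D'$. Since $(\kappa',\kappa)_D=\int_c\kappa'=\sigma'$, we have $\|\kappa-\kappa'\|^2_{D'}=\sigma-\sigma'$. In $v-v'$ the singularities along $c$ cancel. So the form $\omega=(\theta-\theta')+\ol{(\kappa-\kappa')}$ can be written as $df+\eta$. Here $f\in W^{1,2}_0(D')$, and $\eta$ is a linear combination of compactly supported closed forms dual to the $\gamma_j$ and $\gamma'_k$. All intersection numbers of these cycles vanish, so $\iint_{D'}\omega\wedge\bar\omega=0$. This says that $\|\theta-\theta'\|_{D'}=\|\kappa-\kappa'\|_{D'}$.
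\end{proof}

Let $D_1\subset D_2\subset\cdots$ exhaust a surface $R$, any two of them being related as in the lemma. Let $E$ be the space of $\omega\in A(R)$ with $\omega|_{D_n}\in E(D_n)$ for all $n$. Then $\theta_n$ and $\kappa_n$ converge locally uniformly, and
\begin{equation}\label{eq:lim}
\sigma_n\searrow\sup\Bigl\{\Bigl|\int_c\omega\Bigr|^2:\ \omega\in E,\ \|\omega\|\le1\Bigr\}.
\end{equation}
Indeed, each $\sigma_n$ is at least the supremum, while $\kappa=\lim\kappa_n$ lies in $E$ and satisfies $\|\kappa\|^2\le\lim\sigma_n=\int_c\kappa$.

Next let $R$ be bordered and planar, and let $P=e^{p+ip^*}$ and $Q=e^{q+iq^*}$ be its circular and radial slit mappings. We use the following result \cite[Theorem 3.1]{HMY}: \emph{the function $H=\sqrt{PQ}$ maps $R$ univalently onto a domain bounded by analytic Jordan curves, and $\frac\pi2s$ is the largest logarithmic area omitted by a univalent function $f$ with $f(a)=\infty$, $f(b)=0$.}

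\begin{lemma}\label{lem:ident}
Let $c$ join $a$ to $b$, and let the $\gamma_j$ form a homology basis of the bordered planar surface $R$. Then $\theta=d\log H$, $\kappa=\frac12d\log(P/Q)$ and $s=2\sigma$.
\end{lemma}

\begin{proof}
Put $\theta^0=d\log H$ and $\kappa^0=\frac12d\log(P/Q)$. Then $\theta^0+\ol{\kappa^0}=dp+i\,dq^*$ vanishes along $\partial R$, as does $\theta+\bar\kappa$. All four differentials have period zero on each contour. Hence $\theta^0-\theta=df_1$ and $\kappa^0-\kappa=df_2$ with $f_1,f_2$ holomorphic, and $f_1+\bar f_2$ is constant on each contour. Stokes' formula gives $\|df_1\|^2=-\|df_2\|^2$, so both vanish. Finally $\sigma=\re\int_c\kappa^0=\frac12(\alpha-\beta)$.
\end{proof}

For an arbitrary open planar $R$ we exhaust by bordered domains and obtain limits $\theta_R$ and $\kappa_R$. By Hurwitz's theorem $\theta_R=d\log H$ with $H$ univalent on $R$, $H(a)=\infty$ and $H(b)=0$. By \eqref{eq:lim},
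\begin{equation}\label{eq:ext}
s=2\sup\{|f(b)-f(a)|^2:\ f\text{ holomorphic on }R,\ \|df\|\le1\}.
\end{equation}
On a planar surface all intersection numbers of cycles vanish. So Lemma \ref{lem:mono} gives, for any data as in \S2 on an open set $D\Subset R$ with $c$ joining $a$ to $b$,
\begin{equation}\label{eq:close}
\|\theta_D-\theta_R\|_D^2\le\sigma_D-\tfrac12 s,\qquad\|\kappa_D-\kappa_R\|_D^2\le\sigma_D-\tfrac12 s .
\end{equation}
Removing finitely many points from $R$ does not change $s$, by \eqref{eq:ext}. By \eqref{eq:close} it does not change $\theta_R$ or $\kappa_R$ either.

\section{Approximation theorem for general variations of Riemann surfaces}

In this section $\pi:\RR\to B$ is any Stein variation over a disk. The fibers may be disconnected and of any genus. Let $\gamma_j(t)\subset R(t)$ be at most countably many closed curves moving continuously with $t\in B$, with $\gamma_j\cdot\gamma_k=0$. Let $c(t)$ be a continuously moving curve which either joins two disjoint holomorphic sections $a,b$, or is closed with $c\cdot\gamma_j=0$. Put
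\[
\sigma(t)=\sup\Bigl\{\Bigl|\int_{c(t)}\omega\Bigr|^2:\ \omega\in A(R(t)),\ \|\omega\|\le1,\ \int_{\gamma_j(t)}\omega=0\text{ for all }j\Bigr\}.
\]

\medskip
\noindent{\bf Preparation.}
(a) By Cartan's Theorem B, $\partial/\partial t$ lifts to a holomorphic vector field on $\RR$, tangent to $a$ and $b$ when these are present. Let $S\Subset R(t_0)$ be open. For a small disk $B_0$ about $t_0$, the flow identifies $B_0\times S$ with an open subset of $\RR$ in which $a$ and $b$ are constant. In this product any finite number of our curves are homotopic to fixed ones. In particular, the integrals over them of a holomorphic family of differentials are holomorphic in $t$.

(b) A linear relation among our closed curves in $H_1(R(t),\C)$ which holds for one $t$ holds for all $t$. Indeed, it holds for nearby $t$, so by the identity theorem the periods of every holomorphic family of differentials on $\RR$ satisfy it throughout $B$. Every cohomology class of a fiber is represented by a holomorphic differential (Behnke--Stein), and this differential extends to such a family (Theorem B).

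We may therefore discard redundant $\gamma_j$ and assume that the rest are independent for all $t$. If $c$ is closed and depends on them, then $\sigma\equiv0$, and we set this case aside. Holomorphic differentials on $R(t)$ now take arbitrary values on any finite number of our curves. So condition {\bf 2} holds on every relatively compact open set containing these curves.

(c) Let $\psi$ be a $C^\infty$ plurisubharmonic exhaustion of $\RR$, and fix a disk $B'\Subset B$. For a real number $r$ consider the closed set of $t\in B'$ for which $r$ is a critical value of $\psi|_{R(t)}$. By the theorems of Sard and Fubini it has measure zero for almost every $r$. Choose such values $r_n\nearrow\infty$, with exceptional sets $Z_n$, so large that
\[
D_n(t)=R(t)\cap\{\psi<r_n\}
\]
contains $c(t)$ and the $\gamma_j(t)$, $j\le n$, for all $t\in B'$. Let $\sigma_n,\theta_n,\kappa_n$ be the objects of \S2 for these data. We assume nothing about the singularities of $\partial D_n(t)$ for $t\in Z_n$.

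(d) We use the optimal $L^2$ extension theorem \cite{GZ} in the following form. \emph{For a Stein variation $D(t)$ over $\{|t-t_0|<r\}$, every $\omega\in A(D(t_0))$ extends to a holomorphic family $\omega_t$ such that the mean value of $\|\omega_t\|^2$ over the disk is at most $\|\omega\|^2$.}

\begin{lemma}\label{lem:cross}
The function $\sigma_n$, and the differentials $\theta_n,\kappa_n$ away from the poles, are locally Lipschitz in $t$. The inequalities of Corollary \ref{cor:var} hold for them on all of $B'$ in the sense of distributions.
\end{lemma}

\begin{proof}
We work in a product $B_0\times S$ as in (a), which contains the closures of the $D_n(t)$, $t\in B_0$, and in which the curves are fixed. We omit $n$ and replace $\psi$ by $\psi-r_n$.

\step{1st}{The Gram matrix $G(t)$ and the differentials $\theta,\kappa$ are Lipschitz in $t$.}

Let $K\subset D(t_0)$ be compact, and let $K'\subset D(t_0)$ be a compact neighborhood of $K$. For $t$ near $t_0$ and $w\in K$, the Green function $g^t(\cdot,w)$ of $D(t)$ is uniformly bounded on $\partial K'$ by that of $S$. On $K'$ the function $-\psi$ has a positive lower bound. As $-\psi(t,\cdot)$ is positive and superharmonic on $D(t)$, the maximum principle gives
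\[
0\le g^t(z,w)\le-C\psi(t,z)\qquad(z\in D(t)\setminus K',\ w\in K).
\]
On the boundary of $D(t)\cap D(t')$ one of $\psi(t,z)$, $\psi(t',z)$ vanishes, and the other is $O(|t-t'|)$. So the harmonic function $g^t(\cdot,w)-g^{t'}(\cdot,w)$ is $O(|t-t'|)$ on that boundary, and hence inside. It is harmonic in $w$ too, so its derivatives in $z$ and $w$ satisfy the same estimate on compact sets. The claim now follows from the formulas of \S2.

\step{2nd}{The Hermitian matrix $G_{t\bar t}$ is nonnegative in the sense of distributions.}

The value of the form $G(t)$ on a constant vector is $\|\ell\|_t^2$. Here $\ell$ is a fixed linear combination of $\int_c$ and the $\int_{\gamma_j}$, and $\|\ell\|_t$ is its norm on $A(D(t))$. Given $t_1$, choose $\omega\in A(D(t_1))$ with $\|\omega\|=1$ and $\ell(\omega)=\|\ell\|_{t_1}$. The open set $\{\psi<0\}$ is Stein over any small disk about $t_1$, so we may extend $\omega$ by (d). Let $M$ denote the mean value over this disk. Since $\ell(\omega_t)$ is holomorphic,
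\[
\|\ell\|_{t_1}^2=|M(\ell(\omega_t))|^2\le M(\|\ell\|_t^2)\,M(\|\omega_t\|^2)\le M(\|\ell\|_t^2).
\]
Thus the continuous function $\|\ell\|_t^2$ is subharmonic.

\step{3rd}{The inequalities hold across $Z$.}

Let $u$ be one of $\sigma$, $\log\sigma$, $-1/\sigma$. Then $u=\Psi(G)$, where $\Psi$ is smooth and nondecreasing on positive definite matrices. Let $G^\varepsilon$ be a mollification of $G$ in $t$. Then
\[
\Psi(G^\varepsilon)_{t\bar t}=\Psi'(G^\varepsilon)\bigl[G^\varepsilon_{t\bar t}\bigr]+\Psi''(G^\varepsilon)\bigl[G^\varepsilon_t,G^\varepsilon_{\bar t}\bigr].
\]
The first term is nonnegative by the 2nd step. The second is locally bounded, uniformly in $\varepsilon$, by the 1st step. Hence $u_{t\bar t}$ is locally a measure bounded below by a constant multiple of Lebesgue measure. Its restriction to the null set $Z$ is therefore nonnegative. On the open complement of $Z$, Corollary \ref{cor:var} applies.
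\end{proof}

\begin{theorem}\label{thm:periods}
For every Stein variation and every system of curves as above,
\begin{enumerate}
\item[1.] $\log\sigma(t)$ is subharmonic on $B$;
\item[2.] if $c$ is closed, then $-1/\sigma(t)$ is subharmonic on $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cross} this holds on $B'$ for each $\sigma_n$. By \eqref{eq:lim}, $\sigma_n\searrow\sigma$.
\end{proof}

\section{Variation of the harmonic spans}

\begin{theorem}\label{thm:main}
Let $\pi:\RR\to\Delta$ be a Stein variation with connected planar fibers which satisfies {\rm (P)}. Let $a,b$ be disjoint holomorphic sections, with harmonic span $s(t)$.
\begin{enumerate}
\item[1.] $\log s(t)$ is subharmonic on $\Delta$.
\item[2.] If $\log s(t)$ is harmonic, or if $s\equiv0$, then $\RR$ is biholomorphic over $\Delta$ to a domain in $\Delta\times\PP$.
\item[3.] Suppose that $\Delta$ is simply connected and that each $R(t)$ is finitely connected. Then $\log s(t)$ is harmonic if and only if there is a bordered planar surface $D$ such that $\RR$ is biholomorphic over $\Delta$ to a domain in $\Delta\times D$, in which $a,b$ are constant and each $D\setminus R(t)$ is finite.
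\end{enumerate}
\end{theorem}

If $s$ is harmonic, then by 1 it is either zero or a positive constant. So the hypothesis of 2 is weaker than the harmonicity of $s$. The finite sets in 3 are needed, since removing the graph of a holomorphic map $\Delta\to D\setminus\{a,b\}$ does not change $s$.

\begin{proof}
Take a disk $B$ as in (P). By (a) we may shrink it so that $a$ and $b$ are joined by a continuously moving curve $c(t)$. By (P) and \eqref{eq:ext}, the function $\sigma$ of \S4 equals $s/2$. So 1 follows from Theorem \ref{thm:periods}. We write $\theta,\kappa$ for the families $\theta_{R(t)},\kappa_{R(t)}$, and divide the rest of the proof into three steps.

\step{1st}{Assertion 2 holds. If $\log s$ is harmonic, then $\theta$ and $\kappa/\sigma$ depend holomorphically on $t$.}

Under either hypothesis $\sigma$ is continuous. By Dini's theorem $\sigma_n\to\sigma$ locally uniformly on $B'$. By \eqref{eq:close}, $\theta_n\to\theta$ and $\kappa_n\to\kappa$ locally uniformly on $\pi^{-1}(B')$. Pair the inequalities \eqref{eq:ineq}, valid by Lemma \ref{lem:cross}, with a nonnegative test function. We use the first one if $s\equiv0$ and the second one otherwise. The left side tends to zero. Hence $(\theta_n)_{\bar t}\to0$ in $L^2_{\rm loc}$, and in the second case $(\kappa_n/\sigma_n)_{\bar t}\to0$ as well. So $\theta$, and in the second case $\kappa/\sigma$, is holomorphic in $(t,z)$ away from the poles.

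On each fiber $\theta=d\log H$ with $H$ univalent. Locally in $t$, normalize $H$ to be $1$ on a third holomorphic section. Then $H$ is a holomorphic map to $\PP$. Two such maps differ by a nowhere vanishing holomorphic factor depending only on $t$. As $H^1(\Delta,\mathcal O^*)=0$, we can choose $H$ on all of $\RR$. The holomorphic injection $(\pi,H)$ proves 2.

\smallskip
The ``if'' part of 3 is clear, since $s$ is then a positive constant. For the converse write $\sigma=|e^{\phi}|^2$ with $\phi$ holomorphic on $\Delta$. We regard $\RR$ as a domain in $\Delta\times\PP$ with fiber coordinate $h=H$, so that $\theta=dh/h$. Let $\widehat R(t)$ be $R(t)$ with its punctures filled in. Since $s(t)>0$, it is a domain bounded by analytic curves, by \S3. With $d$ taken along the fibers, put
\[
F=e^{2\phi}\,\frac{\kappa}{\sigma\theta},\qquad Y=\Bigl(\frac F{dF}\Bigr)^2\,\frac{\theta\kappa}\sigma .
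\]
On $\RR$ the function $F$ is holomorphic and vanishes on $a$ and $b$, and $Y$ is meromorphic. Along $\partial\widehat R(t)$ we have $\theta=-\bar\kappa$, so there $|F|=1$ and $Y$ is real. Thus $F(t,\cdot)$ and $Y(t,\cdot)$ extend to the Schottky double of $\widehat R(t)$. Moreover $F(t,\cdot)$ maps $\widehat R(t)$ properly onto the unit disk, with some degree $N(t)$.

\step{2nd}{Over some disk $B_1$, the function $Y$ expressed in terms of $w=F$ does not depend on $t$.}

The preimages of a generic value of $F(t,\cdot)$ lie in $R(t)$ and persist for nearby $t$. So $N$ is lower semicontinuous, and by Baire's theorem it is constant on some disk. We can therefore find a bidisk $B_1\times U$, with $0\notin U$, on which the solutions of $F(t,h)=w$ are $N$ distinct holomorphic functions $h_j(t,w)$. Put $Y_j=Y(t,h_j(t,w))$, and let $y(t,w)$ be an elementary symmetric function of the $Y_j$. It is holomorphic on $B_1\times U$. For each $t$ it extends to a rational function of $w$ which is real on $|w|=1$.

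For some $n$, this rational function has degree at most $n$ for uncountably many $t$. Consider the equation $y(t,\cdot)\,\mathfrak q=\mathfrak p$ for polynomials $\mathfrak p,\mathfrak q$ in $w$ of degree at most $n$. Comparing Taylor coefficients gives a linear system whose entries are holomorphic in $t$. Its maximal minors vanish for uncountably many $t$, hence identically. So $y=\mathfrak p/\mathfrak q$, with the coefficients of $\mathfrak p,\mathfrak q$ holomorphic in $t$. For all but finitely many $w$ on the unit circle, $\mathfrak p/\mathfrak q$ is then a real-valued meromorphic function of $t$, hence constant. Thus $y$ does not depend on $t$, and neither does any $Y_j$.

\step{3rd}{Assertion 3 holds.}

We have $e^{-2\phi}\theta^2=Y\,dF^2/F^3$. By the 2nd step,
\begin{equation}\label{eq:alg}
e^{-\phi(t)}\,\frac{\partial}{\partial w}\log h_1(t,w)=\vartheta(w),
\end{equation}
where $\vartheta=(Y_1/w^3)^{1/2}$ is an algebraic function independent of $t$. Fix $t\in B_1$ and continue $w\vartheta(w)=e^{-\phi}F\theta/dF$ along $R(t)$ to the point $b$. It tends to $e^{-\phi(t)}/m$, where $m$ is the order of the zero of $F(t,\cdot)$ at $b$. An algebraic function has finitely many values over $w=0$. So $e^{-\phi}$ takes only countably many values on $B_1$, and $\phi$ is constant.

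Now \eqref{eq:alg} shows that $\partial_t\log h_1$ is a function of $t$ alone. Differentiating $F(t,h_1(t,w))=w$, we see that the same is true of $-F_t/(hF_h)$ on an open set, and hence on $\RR$. As $F_h$ vanishes identically on no fiber, this quotient is a holomorphic function on $\Delta$. Let $\lambda$ be a primitive of it, and replace $H$ by $e^{-\lambda}H$. Then $F_t\equiv0$, so the germ of $F(t,\cdot)$ at $h=0$ does not depend on $t$.

Given $t,t'$, let $W$ be the component of $\widehat R(t)\cap\widehat R(t')$ containing $0$. On $W$ we have $F(t,\cdot)=F(t',\cdot)$. A boundary point of $W$ inside $\widehat R(t)$ would lie on $\partial\widehat R(t')$, and there we would have both $|F|<1$ and $|F|=1$. Hence $W=\widehat R(t)$, and likewise $W=\widehat R(t')$. So $D=\widehat R(t)$ does not depend on $t$.
\end{proof}

\begin{corollary}\label{cor:psh}
Let $\RR$ be as in Theorem \ref{thm:main}.
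\begin{enumerate}
\item[1.] If $R(t)$ is of class $O_{AD}$ for all $t$ in a nonpolar set, then $s\equiv0$ and $\RR$ is a domain in $\Delta\times\PP$.
\item[2.] As a function of both marked points, with $s=0$ on the diagonal, $\log s$ is plurisubharmonic on $\RR\times_\Delta\RR$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion 1 follows from \eqref{eq:ext} and the theorem. For 2, by (a) the span near a given point is at most that of any fixed bordered subdomain of the fiber. So $s$ is upper semicontinuous. Pull $\RR$ back to a holomorphic disk in $\RR\times_\Delta\RR$ not contained in the diagonal. The result is a Stein variation satisfying (P). The theorem applies off the discrete set where the two sections meet, and on that set $\log s=-\infty$.
\end{proof}

\begin{remark}\label{rem:P}
(1) Condition (P) holds if $\pi$ is topologically locally trivial. It holds if the first Betti number of $R(t)$ is finite and constant, by (a) and (b). It also holds if all fibers are parabolic, because then $A(R(t))=0$.

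(2) Assertions 1 and 2 of Theorem \ref{thm:main} also hold if (P) is replaced by the exhaustion condition $(*)$ of \cite[Theorem 5.1]{HMY}. Under that condition the principal functions and spans of the exhausting domains are $C^1$ (\cite{H2}, \cite[Lemma 5.1]{HMY}). The inequalities \eqref{eq:ineq} hold for them off finitely many analytic arcs, hence as distributions. This replaces Lemma \ref{lem:cross} in the proof.
\end{remark}

We now show that the logarithm is optimal.

\begin{theorem}\label{thm:opt}
Let $\Phi$ be continuous on $(0,\infty)$. Then $\Phi(s(t))$ is subharmonic for every $C^\omega$ smooth pseudoconvex variation of bordered plane domains if and only if $\Phi(e^x)$ is a nondecreasing convex function of $x$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:main}. For necessity, let $u$ be a bounded $C^\omega$ subharmonic function on a disk. For large $N$ put $r=r(t)=e^{u(t)}/\sqrt N$ and
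\[
R_N(t)=\PP\setminus\bigcup_{j=1}^N\{e^\zeta:\ |\zeta-j|\le r(t)\},\qquad a=\infty,\quad b=0 .
\]
After a M\"obius transformation this is a $C^\omega$ smooth variation of bounded plane domains. It is pseudoconvex because $u(t)-\log|\zeta-j|$ is plurisubharmonic. The identity map omits the logarithmic area $N\pi r^2$, so $s_N\ge2Nr^2$.

Let $f$ be holomorphic on $R_N(t)$. Let $c_j$ be the coefficient of $(\zeta-j)^{-1}$ in the Laurent series of $f(e^\zeta)$ on $r<|\zeta-j|<\frac12$. The residue theorem gives $|f(b)-f(a)|=|\sum c_j|$, while $\|df\|^2\ge(r^{-2}-4)\sum|c_j|^2$. By \eqref{eq:ext},
\[
2e^{2u}\le s_N\le\frac{2e^{2u}}{1-4e^{2u}/N}.
\]
Letting $N\to\infty$, we see that $\Phi(2e^{2u})$ is subharmonic. The choice $u=\re t$ gives the convexity, and $u=x_0+|t|^2$ gives the monotonicity.
\end{proof}

\begin{example}\label{ex:P}
Condition (P) cannot be dropped (compare \cite{H2}). For large $T$ let
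\[
R(t)=\{z\in\PP:|z^2-t|>1\},\qquad|t|<2T,\qquad a=\infty,\quad b=2\sqrt T .
\]
This is a Stein variation with connected planar fibers. The fiber $R(0)$ is a disk, and $s(0)=-2\log(1-\frac1{4T})\ge\frac1{2T}$. For $|t|=T$ the complement of $R(t)$ lies in the two disks of radius $T^{-1/2}$ about $\pm\sqrt t$. Let $c_n^\pm$ be the coefficient of $(z\mp\sqrt t)^{-n}$ in the Laurent series of a holomorphic function $f$ on $T^{-1/2}<|z\mp\sqrt t|<1$. Then
\[
|f(b)-f(a)|\le\sum_{\pm}\sum_{n\ge1}|c_n^\pm|\,T^{-n/2},\qquad\|df\|^2\ge\sum_{\pm}\sum_{n\ge1}n|c_n^\pm|^2(T^n-1).
\]
Hence $s(t)=O(T^{-2})$ on $|t|=T$, and $s$ violates the maximum principle.
\end{example}

\begin{example}\label{ex:genus}
Planarity cannot be dropped, even for smooth variations. Let $X$ be any compact Riemann surface of positive genus, with a closed coordinate disk $\{|z|\le1\}$. Let $a,b$ lie outside this disk, and let $s_\rho$ be the harmonic span of $X_\rho=X\setminus\{|z|\le\rho\}$. Write $\mathcal D$ for the Dirichlet integral on $X_\rho$. For real harmonic $u$ on $\ol{X_\rho}$, Green's formula gives $\mathcal D(u,p-q)=2\pi(u(b)-u(a))$. Hence
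\[
s_\rho=2\pi\max_u\frac{|u(b)-u(a)|^2}{\mathcal D(u)} .
\]
Let $U$ be harmonic on $X\setminus\{a,b\}$ with the same poles as $p$. Write $U=\re\sum_{n\ge0}A_nz^n$, and $u=\re\sum_{n\in\mathbb Z}c_nz^n$ on $\rho<|z|<1$. Then
\[
u(b)-u(a)=-\re\sum_{n\ge1}nA_nc_{-n},\qquad\mathcal D(u)\ge\pi\sum_{n\ge1}n|c_{-n}|^2(\rho^{-2n}-1).
\]
So $s_\rho\le2|A_1|^2\rho^2+O(\rho^4)$. Testing with the harmonic function on $X$ whose only singularity is $\re(\bar A_1/z)$ shows that $s_\rho/\rho^2\to2|A_1|^2$ as $\rho\to0$. The formula for $u(b)-u(a)$ also shows that $A_1=W(a)-W(b)$, where $W$ is the complex harmonic function on $X$ whose only singularity is $1/z$.

Since the genus is positive, $W$ is not meromorphic. So we can fix $b$ at a point where $\partial W\ne0$ and $\bar\partial W\ne0$. Let $t$ be the position of $a$ in a coordinate centered at $b$, and write $A_1=A(t)=\lambda t+\lambda'\bar t+O(|t|^2)$, with $\lambda\lambda'\ne0$. Then
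\[
(\log|A|^2)_{t\bar t}=-2\re\bigl(A_tA_{\bar t}/A^2\bigr).
\]
This is negative at any small $t_1\ne0$ for which $\lambda t_1$ and $\lambda'\bar t_1$ have the same argument. Choose a linear function $l$ such that $|e^lA|^2$ has a critical point at $t_1$. Then $|e^lA|^2$ is not subharmonic near $t_1$. The variation $R(t)=X_{\varepsilon|e^{l(t)}|}$, $a(t)=t$, is $C^\omega$ smooth and Levi flat. Its span satisfies $s(t)/\varepsilon^2\to2|e^lA|^2$ boundedly near $t_1$. So $s(t)$ is not subharmonic for small $\varepsilon$.
\end{example}

\section{Variation of the Poincar\'e distances}

As in \cite{HMY}, the Poincar\'e distance $d$ between $0$ and $r$ in the unit disk is normalized by $r=\tanh d$. The Gr\"otzsch modulus $\mu(r)$ is defined by the condition that the unit disk slit along $[0,r]$ is conformal to $\{1<|\zeta|<e^{\mu(r)}\}$. We put $\mu(0)=\infty$.

Let $\RR\to B$ be a Stein variation with connected fibers of any topological type. Let $c(t)$ be a continuously moving curve joining two disjoint holomorphic sections $a,b$. Let $d(t)$ be the Poincar\'e distance between the end points of a lift of $c(t)$ to the universal cover of $R(t)$, with $d(t)=0$ if that cover is $\C$. For simply connected fibers this is the distance between $a(t)$ and $b(t)$. The general setting was considered in \cite{HMY2}.

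\begin{theorem}\label{thm:dist}
\leavevmode
\begin{enumerate}
\item[1.] $-\mu(\tanh d(t))$ is subharmonic on $B$.
\item[2.] Every negative subharmonic function on $B$ equals $-\mu(\tanh d(t))$ for some Stein variation with simply connected fibers.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $D_n(t)$ as in \S4, and define $d_n(t)$ from its component containing $c(t)$. By the maximum principle for $\psi$, each component of the preimage of $D_n(t)$ in the universal cover of $R(t)$ is simply connected. The components containing a fixed lift of $c(t)$ exhaust that cover. Hence $d_n\searrow d$, and it suffices to prove 1 for $d_n$ near a point $t_0$.

Use a product $B_0\times S$ as in (a), with $S$ a connected neighborhood of $\ol{D_n(t_0)}$. Lift $\psi$ to $B_0\times\widetilde S$, where the universal cover $\widetilde S$ is the unit disk. Let $\tilde a,\tilde b$ be the end points of a lift of $c$. Then
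\[
\mathcal X=\{(t,z,y)\in B_0\times\widetilde S\times\C:\ \psi(t,z)<r_n,\ y^2=(z-\tilde a)(z-\tilde b)\}
\]
is a Stein variation over $B_0$. The component of $\{z\in\widetilde S:\psi(t,z)<r_n\}$ containing $\tilde a,\tilde b$ is simply connected, and these points have distance $d_n(t)$ in it. The part of $\mathcal X$ over this component is a double cover of a disk branched at two points. So it is the annulus $\{e^{-\mu}<|\zeta|<e^\mu\}$ with $\mu=\mu(\tanh d_n(t))$.

For $t$ near $t_0$, the closed curve lying over a fixed simple arc from $\tilde a$ to $\tilde b$ is a core curve of this annulus. Apply Theorem \ref{thm:periods} to this curve, with no $\gamma_j$. The extremal differential is $d\zeta/\zeta$, with period $2\pi i$ and squared norm $4\mu$. So $-1/\sigma=-\mu/\pi^2$, which proves 1.

For 2, let $u<0$ be subharmonic on $B$, and put
\[
\RR=\bigl\{(t,z)\in B\times\C:\ \log|z+\sqrt{z^2-1}|+u(t)<0\bigr\},\qquad a=-1,\quad b=1,
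\]
with the branch for which the logarithm is nonnegative. This domain is pseudoconvex. Its fiber is the interior of an ellipse with foci $\pm1$, or $\C$ where $u=-\infty$. In the ellipse the segment $[-1,1]$ is a geodesic by symmetry, and its complement is conformal to $\{1<|\zeta|<e^{-u(t)}\}$. Hence $\mu(\tanh d(t))=-u(t)$.
\end{proof}

\begin{remark}
Jacobi's product formula for the elliptic modulus gives
\[
d=4\sum_{n\ge1}\operatorname{artanh}e^{-(2n-1)\mu},\qquad\mu=\mu(\tanh d).
\]
This is a power series in $e^{-\mu}$ with nonnegative coefficients. So Theorem \ref{thm:dist} implies the subharmonicity of $\log d(t)$, and hence that of $\log\cosh d(t)$.
\end{remark}

\end{document}
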